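\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\haus}[1]{\mathcal{H}^{#1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

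\title[Optimal regularity for non-local almost minimal surfaces]{Optimal regularity for\\ non-local almost minimal surfaces\\ via a linearized first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a flat set which minimizes the $s$-perimeter up to an error of order $r^{n-s+\gamma}$ in balls of radius $r$ has a $\cont^{1,\gamma/2}$ boundary. Earlier exponents were smaller than $\gamma/n$. The exponent $\gamma/2$ is optimal for every $\gamma\in(0,2s]$, and for $\gamma<2s$ the converse also holds.

For the non-local Massari's problem with curvature in $L^p$, $p>n/s$, we obtain the optimal exponent $(sp-n)/(p+1)$, endpoint included.

Both results follow from a regularity theorem under a sharp Dini condition, with constants that stay bounded as $s\to1$. The proof is variational and uses neither viscosity solutions nor a Harnack inequality.
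\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

In a recent work \cite{DSVV26}, Dipierro, Savin, Valdinoci and Villa proved that sets minimizing the fractional perimeter up to a power-type remainder are $\cont^{1,\alpha}$ near their flat points. Their exponent $\alpha$ deteriorates as the dimension grows. In this paper we find the best exponent, which does not depend on the dimension, and we identify the remainders for which $\cont^1$-regularity holds.

For the classical perimeter these questions were settled by Tamanini \cite{Tam82,Tam84}: a remainder of order $r^{n-1+\gamma}$ corresponds to $\cont^{1,\gamma/2}$-regularity. For sets with mean curvature in $L^p$, the optimal exponent was found by Schmidt and Sch\"utt \cite{SS23,SS24}. Our results are the non-local counterparts of theirs.
\medskip

Let us fix the setting. Throughout, $n\geq2$, $s\in(0,1)$, and all sets are measurable. We write $x=(x',x_n)$ and denote by $B'_r$ the balls of $\R^{n-1}$. Following Caffarelli, Roquejoffre and Savin \cite{CRS10}, the $s$-perimeter of $E$ in an open set $\Omega$ is
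\[
\Per_s(E,\Omega):=\iint_{\Omega_\sharp}\frac{\chi_E(x)\chi_{E^c}(y)}{|x-y|^{n+s}}\,dx\,dy,
\qquad \Omega_\sharp:=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c).
\]
By $\partial E$ we mean the set of points all of whose neighborhoods meet both $E$ and $E^c$ in positive measure.

\begin{definition}\label{def:am}
Let $\Lambda\geq0$ and $\gamma\in(0,2)$. A set $E$ is $(\Lambda,\gamma)$-almost minimal in $\Omega$ if
\[
\Per_s(E,\tB_r)\leq\Per_s(F,\tB_r)+\Lambda r^{n-s+\gamma}
\]
for every ball $\tB_r\Subset\Omega$ of radius $r$ and every $F$ with $E\Delta F\subseteq\tB_r$.
\end{definition}

For $\gamma\in(0,s]$ and sets of finite $s$-perimeter in $\Omega$, this is \cite[Definition 1.1]{DSVV26}.

\subsection{Regularity for almost minimal surfaces}

Our first result is the following.

\begin{theorem}\label{th:main}
Let $s\in(0,1)$, $\gamma\in(0,2)$ and $\Lambda\geq0$. There exist $\eta_0,C>0$, depending only on $n$, $s$, $\Lambda$ and $\gamma$, with the following property. If $E$ is $(\Lambda,\gamma)$-almost minimal in $B_1$ and
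\begin{equation}\label{eq:flat}
\partial E\cap B_1\subseteq\{|x_n|\leq\eta_0\},
\end{equation}
then, in $B_{1/2}$, the set $\partial E$ is either empty or the graph of a function $u$ with
\[
\|u\|_{\cont^{1,\gamma/2}(B'_{1/2})}\leq C.
\]
\end{theorem}

For $\gamma\leq s$, the same hypotheses are shown in \cite{DSVV26} to give $\cont^{1,\alpha}$-regularity for all $\alpha<\overline\epsilon$, where
\[
\overline{\epsilon}=\frac{-(n+s+2-2\gamma)+\left[(n+s+2-2\gamma)^2+4\gamma(n+s-\gamma)\right]^{1/2}}{2(n+s-\gamma)}<\frac{\gamma}{n+1}.
\]
An earlier preprint by Caputo and Guillen \cite{CG10} states the exponents $\gamma/m$ with $m>n+s$. A gap in its proof is pointed out in \cite{DVV26}. We use no result from these three papers.
\medskip

A larger exponent is available for the non-local Massari's problem of \cite{DVV26}. Given $H\in L^1(B_1)$, we say that $E$ minimizes
\[
\mathcal{J}_{s,H}(E):=\Per_s(E,B_1)+\int_{E\cap B_1}H(x)\,dx
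\]
if $\mathcal{J}_{s,H}(E)\leq\mathcal{J}_{s,H}(F)$ whenever $E\Delta F\subseteq B_1$.

\begin{theorem}\label{th:massari}
Let $p\in(n/s,+\infty]$ and $\|H\|_{L^p(B_1)}\leq\Lambda$. Set
\[
\alpha_p:=\frac{sp-n}{p+1}\quad\mbox{if }p<+\infty,\qquad \alpha_\infty:=s.
\]
Then the conclusion of Theorem~\ref{th:main} holds, with $\alpha_p$ in place of $\gamma/2$, for every minimizer of $\mathcal{J}_{s,H}$ satisfying \eqref{eq:flat}. Here $\eta_0$ and $C$ depend only on $n$, $s$, $\Lambda$ and $p$.
\end{theorem}

For $p<+\infty$, the previous exponent was the one of \cite{DSVV26} with $\gamma=s-n/p$. For $p=+\infty$, all exponents $\alpha<s$ were obtained in \cite{DVV26}, and the endpoint is new.
\medskip

Both theorems are special cases of a single statement, for which we use the following notion.

\begin{definition}\label{def:sigma}
Let $\sigma:(0,+\infty)\to(0,+\infty)$ be non-decreasing, and let $\cP:=(1-s)\Per_s$. A set $E$ is $\sigma$-minimal in $\Omega$ if
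\begin{equation}\label{eq:sigma}
\cP(E,\tB_r)\leq\cP(F,\tB_r)+\sigma(r)\,r^{-s}\big(\sigma(r)\,r^n+|E\Delta F|\big)
\end{equation}
for every ball $\tB_r\Subset\Omega$ and every $F$ with $E\Delta F\subseteq\tB_r$.
\end{definition}

In particular, a remainder $\omega(r)r^{n-s}$ is covered by the choice $\sigma=\sqrt\omega$.

\begin{theorem}\label{th:dini}
Let $s_0,\beta\in(0,1)$, assume that
\begin{equation}\label{eq:dini}
\int_0^1\frac{\sigma(t)}{t}\,dt<+\infty,
\end{equation}
and define
\[
\hat\sigma(r):=r^\beta+\int_0^1\min\Big\{1,\Big(\frac rt\Big)^{\beta}\Big\}\frac{\sigma(t)}{t}\,dt.
\]
There exist $\eta_0,C_*>0$, depending only on $n$, $s_0$, $\beta$ and $\sigma$, with the following property. If $s\in[s_0,1)$, the set $E$ is $\sigma$-minimal in $B_1$, and
\[
\big|(E\Delta\{x_n<0\})\cap B_1\big|\leq\eta_0,
\]
then $E$ coincides a.e.\ in $B_{1/2}$ with the subgraph of a function $u\in\cont^1(B'_{1/2})$ such that
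\[
|u|+|\nabla u|\leq1\qquad\mbox{and}\qquad|\nabla u(x')-\nabla u(y')|\leq C_*\,\hat\sigma(|x'-y'|).
\]
\end{theorem}

In terms of $\omega$, condition \eqref{eq:dini} is the integrability of $\omega(t)^{1/2}/t$, whereas \cite{CG10} requires that of $\omega(t)^{1/m}/t$ for some $m>n+s$.

The constants do not degenerate as $s\to1$. Whether this holds for almost minimizers was asked in the introduction of \cite{CG10}. Uniform estimates were previously obtained for minimizers in \cite{CV13}, and for the remainder $\Lambda|E\Delta F|$ in \cite{FFMMM15} (relying in part on \cite{CG10}).
\medskip

The strategy follows De Giorgi's scheme of excess decay and harmonic approximation. We measure flatness by a weighted volume $\ex$ of the region between $E$ and a half-space, and we argue in three steps.

First, the calibration of Cabr\'e \cite{Cab20} and Pagliari \cite{Pag20} singles out a non-negative energy $\cD$. It counts the pairs of points in which a point of $E$ lies above a point of $E^c$. We bound $\cD$ by a superlinear power of $\ex$, up to terms containing $\sigma$.

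Second, almost minimality bounds the first variation by the square root of the remainder. This is the origin of the exponent $\gamma/2$.

Third, up to an error controlled by $\cD$, the first variation in the vertical direction is exactly a fractional Laplacian of the height of $E$, obtained by integrating along vertical lines.

This integrated height is the rearrangement of Cozzi and Lombardini \cite{CL21}. The idea of deriving a weak equation for it from the first variation appears in the recent work of Wang and Wang \cite{WW26} on stationary sets. Their argument rests on the monotonicity formula and on Reifenberg-type estimates, which we do not need.

\subsection{Optimality}

Theorem~\ref{th:main} has a converse. For $\gamma<2s$, almost minimality near a flat point is therefore equivalent to $\cont^{1,\gamma/2}$-regularity.

\begin{theorem}\label{th:converse}
Let $\gamma\in(0,2s)$. If $E$ coincides near $x_0$ with the subgraph of a $\cont^{1,\gamma/2}$ function, then $E$ is $(\Lambda,\gamma)$-almost minimal in a neighborhood of $x_0$, for some $\Lambda$.
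\end{theorem}

Moreover, the exponents and the Dini condition above cannot be improved.

\begin{theorem}\label{th:sharp}
Let $\eta>0$. In each of the following cases there is a set $E$ with $0\in\partial E$ and $\partial E\cap B_1\subseteq\{|x_n|\leq\eta\}$ that has the stated properties.
\begin{enumerate}
\item[(i)] Given $\gamma\in(0,2s]$, the set $E$ is $(\eta,\gamma)$-almost minimal in $B_1$, and $\partial E$ is not $\cont^{1,\alpha}$ near $0$ for any $\alpha>\gamma/2$.
\item[(ii)] Given $p\in(n/s,+\infty]$ and $\alpha>\alpha_p$, the set $E$ minimizes $\mathcal{J}_{s,H}$ for some $H$ with $\|H\|_{L^p(B_1)}\leq\eta$, and $\partial E$ is not $\cont^{1,\alpha}$ near $0$.
\item[(iii)] Given $\sigma$ violating \eqref{eq:dini}, with $t^{-b}\sigma(t)$ non-increasing for some $b\in(0,s)$, the set $E$ is $\sigma$-minimal in $B_1$, even without the term $|E\Delta F|$ in \eqref{eq:sigma}, and $\partial E$ has no tangent hyperplane at $0$.
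\end{enumerate}
\end{theorem}

\begin{rem}
For $\gamma=s$, the best exponent under Definition~\ref{def:am} is thus $s/2$. The value $s$, indicated for this case in a footnote of \cite{DSVV26}, requires a stronger hypothesis, such as the remainder $\Lambda|E\Delta F|$. For $\gamma>2s$ we do not claim optimality. In that range the class degenerates, since its elements are stationary on their regular part (see Remark~\ref{rem:rigid}).
\end{rem}

\subsection{Hausdorff dimension of the singular set}

Let $\Sigma_E$ be the set of points of $\partial E\cap\Omega$ near which $\partial E$ is not a $\cont^1$ hypersurface. It is closed in $\Omega$. Near the other points of $\partial E\cap\Omega$, the theorems above apply after a rotation and a dilation. The bound $\dim_{\haus{}}\Sigma_E\leq n-3$ of \cite{DSVV26} extends to our class.

\begin{theorem}\label{th:sing}
Let $E$ be $\sigma$-minimal in $\Omega$, with $\sigma$ satisfying \eqref{eq:dini}. Then $\Sigma_E=\varnothing$ if $n=2$, and $\dim_{\haus{}}\Sigma_E\leq n-3$ if $n\geq3$.

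If $s$ is close enough to $1$, depending on $n$, then $\Sigma_E=\varnothing$ if $n\leq7$, and $\dim_{\haus{}}\Sigma_E\leq n-8$ if $n\geq8$.
\end{theorem}

Sections~\ref{sec:UDE} and~\ref{sec:flat} establish the decay of the excess. Theorems~\ref{th:main}, \ref{th:massari} and~\ref{th:dini} are proved in Section~\ref{sec:holder}, Theorem~\ref{th:sing} in Section~\ref{sec:sing}, and Theorems~\ref{th:converse} and~\ref{th:sharp} in Section~\ref{sec:sharp}. Two technical lemmata are proved in the appendices.

\section{Uniform density estimates and calibrations}\label{sec:UDE}

In Sections~\ref{sec:UDE}--\ref{sec:holder} and in the appendices, $s\in[s_0,1)$. Unless otherwise stated, constants there depend only on $n$ and $s_0$, and also on $\beta$ once this has been introduced. We set
\[
K(z):=\frac{1-s}{|z|^{n+s}},\qquad \mathcal{L}(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy,
\]
so that
\[
\cP(E,\Omega)=\frac12\iint_{\Omega_\sharp}|\chi_E(x)-\chi_E(y)|\,K(x-y)\,dx\,dy.
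\]
As long as the perimeters are finite, $\cP(E,\Omega)-\cP(F,\Omega)$ does not depend on the choice of $\Omega\supseteq E\Delta F$. If $E$ is $\sigma$-minimal, so is $E^c$, and $(E-x_0)/r$ is $\sigma(r\,\cdot)$-minimal.

For $x\in B_\rho$ we have
\begin{equation}\label{eq:ball}
\int_{B_\rho^c}K(x-y)\,dy\leq\frac{C(1-s)}{(\rho-|x|)^s}.
\end{equation}
Hence, comparing a $\sigma$-minimal set $E$ with $E\setminus\tB_r$, we see that $\cP(E,\tB_r)$ is finite, and that
\begin{equation}\label{eq:energy}
\cP(E,\tB_r)\leq Cr^{n-s}\qquad\mbox{if }\sigma(r)\leq1.
\end{equation}

\subsection{Density and height estimates}

The next result is known for fixed $s$. We repeat the iteration of \cite[Section 2]{DSVV26} in order to track the constants. We use the case $p=1$ of \cite[Theorem 1]{MS02}, which gives, for bounded sets $A$,
\begin{equation}\label{eq:iso}
|A|^{1-s/n}\leq C(n)\,\mathcal{L}(A,A^c).
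\end{equation}

\begin{prop}[Uniform density estimates]\label{prop:UDE}
There exists $c_0\in(0,1)$ such that, if $E$ is $\sigma$-minimal in $B_r(x)$, $\sigma(r)\leq c_0$ and $|E\cap B_r(x)|\leq c_0r^n$, then $|E\cap B_{r/2}(x)|=0$.
\end{prop}

\begin{proof}
Take $x=0$ and $r=1$. For $\rho\in(1/2,1)$ let $A_\rho:=E\cap B_\rho$. The competitor $E\setminus B_\rho$ gives $\mathcal{L}(A_\rho,E^c)\leq\mathcal{L}(A_\rho,E\setminus B_\rho)+C\sigma(1)$. Thus, by \eqref{eq:iso} and \eqref{eq:ball},
\[
|A_\rho|^{1-s/n}\leq C\mathcal{L}(A_\rho,B_\rho^c)+C\sigma(1)\leq C(1-s)\int_{A_\rho}\frac{dy}{(\rho-|y|)^s}+C\sigma(1).
\]
Integrating in $\rho$, and writing $m(\rho):=\rho^{-n}|E\cap B_\rho|$, we find
\[
m(1/2)^{1-s/n}\leq C_0\big(m(1)+\sigma(1)\big).
\]
Fix $\delta\in(0,\min\{1,|B_1|\})$ with $2C_0\delta\leq1$ and $(2C_0\delta)^{n/(n-s_0)}\leq\delta$. Then the bounds $m(1)\leq\delta$ and $\sigma(1)\leq\delta$ imply $m(1/2)\leq\delta$. The same holds in every smaller ball, by scaling.

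Let $c_0:=2^{-n}\delta$ and $y\in B_{1/2}$. Starting from $B_{1/2}(y)$ and iterating, we obtain $|E\cap B_{2^{-k}}(y)|\leq\delta2^{-kn}$ for all $k\geq1$. So $E$ has no point of density one in $B_{1/2}$.
\end{proof}

Given a half-space $\Pi$, we define the excess of $E$ by
\[
\ex(x_0,r,\Pi):=r\int_{E\Delta\Pi}\frac{dy}{(r+|y-x_0|)^{n+1}}.
\]
It is invariant under rigid motions and dilations.

\begin{cor}[Height bound]\label{cor:height}
There exist $\epsilon_1,C_1>0$ with the following property. Let $E$ be $\sigma$-minimal in $B_{10r}(x_0)$, with $\ex(x_0,r,\Pi)+\sigma(10r)\leq\epsilon_1$. Then $a:=C_1\ex(x_0,r,\Pi)^{1/n}\leq1/4$, and $E=\Pi$ a.e.\ in the open set
\[
\{x\in B_{9r}(x_0)\mbox{ s.t. }\dist(x,\partial\Pi)>ar\}.
\]
In particular, this set does not meet $\partial E$.
\end{cor}

\begin{proof}
We may take $r=1$ and $a>0$. For $x$ in the above set, $B_a(x)$ does not meet $\partial\Pi$. Moreover $|(E\Delta\Pi)\cap B_a(x)|\leq11^{n+1}\ex(x_0,1,\Pi)\leq c_0a^n$ if $C_1$ is large. We apply Proposition~\ref{prop:UDE} to $E$ or to $E^c$.
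\end{proof}

\subsection{Two identities for the perimeter}

By a foliation we mean a family of functions $v_t:\R^{n-1}\to\R$, $t\in\R$, jointly continuous in $(x',t)$, such that $t\mapsto v_t(x')$ is an increasing bijection of $\R$ for each $x'$. We define $\phi(x)$ as the value of $t$ for which $x_n=v_t(x')$.

A pair $(x,y)$ is \emph{inverted} for $E$ if $x\in E$, $y\notin E$ and $\phi(x)>\phi(y)$. We set
\[
\cD_\phi(E,\Omega):=\iint_{\Omega_\sharp}\chi_E(x)\,\chi_{E^c}(y)\,\chi_{\{\phi(x)>\phi(y)\}}\,K(x-y)\,dx\,dy\leq\cP(E,\Omega),
\]
and we omit the index when $\phi(x)=x_n$. We also write
\[
\cM v(x'):=\int_{\R^{n-1}}|v(x'+h)+v(x'-h)-2v(x')|\,K(h,0)\,dh.
\]
The next identity is the calibration of \cite{Cab20,Pag20}, with its defect term made explicit.

\begin{lemma}\label{lem:calib}
Let $\Omega$ be bounded, and assume that $M(x):=\cM v_{\phi(x)}(x')$ belongs to $L^1(\Omega)$. Then there is a function $H_\phi$, with $|H_\phi|\leq M$, such that
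\[
\cP(E,\Omega)-\cP(F,\Omega)=2\cD_\phi(E,\Omega)-2\cD_\phi(F,\Omega)+\int_\Omega(\chi_E-\chi_F)\,H_\phi\,dx
\]
for all sets $E$, $F$ of finite $s$-perimeter in $\Omega$ with $E\Delta F\subseteq\Omega$.
\end{lemma}

\begin{proof}
For a.e.\ $(x,y)$ we have
\begin{equation}\label{eq:point}
|\chi_E(x)-\chi_E(y)|=\sgn\big(\phi(y)-\phi(x)\big)\big(\chi_E(x)-\chi_E(y)\big)+2b_E(x,y),
\end{equation}
where $b_E(x,y)=1$ if $(x,y)$ or $(y,x)$ is inverted, and $b_E(x,y)=0$ otherwise. We subtract the same identity for $F$, multiply by $\frac12K(x-y)$, and integrate over $\Omega_\sharp\cap\{|x'-y'|>\delta\}$. All the integrals converge absolutely. We obtain the claim for the truncated kernel, with $H_\phi$ replaced by
\[
H^\delta(x):=\int_{\{|x'-y'|>\delta\}}\sgn\big(\phi(y)-\phi(x)\big)K(x-y)\,dy.
\]
Let $v:=v_{\phi(x)}$, so that the sign above is that of $y_n-v(y')$. Integrating in $y_n$ and pairing the points $y'=x'\pm h$, we get
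\[
H^\delta(x)=-\int_{\{|h|>\delta\}}\int_{v(x')-v(x'-h)}^{v(x'+h)-v(x')}K(h,\tau)\,d\tau\,dh.
\]
Hence $|H^\delta|\leq M$, and $H^\delta$ converges as $\delta\to0$ wherever $M$ is finite. We conclude by dominated convergence.
\end{proof}

Taking $v_t\equiv t$, for which $H_\phi=0$, one recovers the minimality of half-spaces. The second identity describes the effect of changing a set far away.

\begin{lemma}\label{lem:ext}
Let $\Omega\Subset U$ be bounded open sets, and let $E\cap U=G\cap U$, with $\cP(E,\Omega)$ finite. Given $F$ with $F\Delta G\subseteq\Omega$, let $F^*:=(F\cap U)\cup(E\setminus U)$. Then
\[
\cP(E,\Omega)-\cP(F^*,\Omega)=\cP(G,\Omega)-\cP(F,\Omega)+\int_\Omega(\chi_G-\chi_F)f\,dx,
\]
where $f(x):=2\int_{U^c}(\chi_G-\chi_E)(y)K(x-y)\,dy$.
\end{lemma}

\begin{proof}
Only the interactions between $\Omega$ and $U^c$ are affected. For these we use the formula $|p-q|=p+q-2pq$, valid for $p,q\in\{0,1\}$.
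\end{proof}

\section{Improvement of flatness}\label{sec:flat}

The goal of this section is the following estimate.

\begin{theorem}[Improvement of flatness]\label{th:decay}
Let $\beta\in(0,1)$. There exist $\theta\in(0,1/4)$, $\epsilon_2\in(0,\epsilon_1]$ and $C>0$ with the following property. Let $E$ be $\sigma$-minimal in $B_{10r}(x_0)$, with $x_0\in\partial E$, and let $\Pi$ be a half-space with
\[
\ex(x_0,r,\Pi)+\sigma(10r)\leq\epsilon_2.
\]
Then there is a half-space $\Pi'$ such that
\[
\ex(x_0,\theta r,\Pi')\leq\theta^\beta\,\ex(x_0,r,\Pi)+C\sigma(10r).
\]
\end{theorem}

We begin with some reductions. We scale to $r=1$, and for the rest of the section we write $\ex:=\ex(x_0,1,\Pi)$ and $\sigma:=\sigma(10)$. If $\ex=0$ there is nothing to prove, so we assume $\ex>0$. After a rigid motion, $\Pi=\{x_n<0\}$ and $x_0'=0$. By Corollary~\ref{cor:height}, $|x_0|\leq a=C_1\ex^{1/n}\leq1/4$.

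Let $Q_\rho:=B'_\rho\times(-\rho,\rho)$ and
\[
G:=(E\cap Q_5)\cup(\Pi\setminus Q_5).
\]
After a modification on a null set, Corollary~\ref{cor:height} and \eqref{eq:energy} give
\begin{equation}\label{eq:G}
G\Delta\Pi\subseteq B'_5\times[-a,a],\qquad|G\Delta\Pi|\leq C\ex,\qquad\cP(G,Q_4)\leq C.
\end{equation}
We use \eqref{eq:sigma} in $B_6\supseteq Q_4$, and Lemma~\ref{lem:ext} with $\Omega=Q_4$ and $U=Q_5$. For every $F$ with $F\Delta G\subseteq Q_4$ we obtain
\begin{equation}\label{eq:Gmin}
\cP(G,Q_4)-\cP(F,Q_4)+\int_{Q_4}(\chi_G-\chi_F)f\,dx\leq C\sigma\big(\sigma+|G\Delta F|\big).
\end{equation}
The function $f$ is smooth in $Q_4$, where it satisfies
\begin{equation}\label{eq:f}
|\nabla f|\leq C\ex\qquad\mbox{and}\qquad|f|\leq C\int_{E\Delta\Pi}\frac{dy}{(1+|y|)^{n+s}}\leq C\ex^s.
\end{equation}
The last bound follows by splitting the integral at $1+|y|=1/\ex$.

All our error terms will be controlled by
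\[
\varrho:=\ex^{1+\kappa}+\tau,\qquad\mbox{where }\ \kappa:=\min\{1/n,s_0\}\ \mbox{ and }\ \tau:=\sqrt{\sigma(\sigma+\ex)}.
\]
Note that $\sigma\leq\tau\leq\epsilon_2$. The constants in Sections~\ref{sec:cacc}--\ref{sec:harm} do not depend on $\beta$ or $\theta$.

\subsection{A Caccioppoli-type inequality}\label{sec:cacc}

\begin{prop}\label{prop:cacc}
We have $\cD(G,Q_2)\leq C\varrho$.
\end{prop}

\begin{proof}
Fix a smooth function $\psi:\R^{n-1}\to[0,1]$, with $\psi=0$ in $B'_3$ and $\psi=1$ outside $B'_{7/2}$. We use the foliation $v_t:=t+a\psi$. Then $\phi(x)=x_n-a\psi(x')$ and $|H_\phi|\leq Ca$.

Let $F:=G\cap\{\phi<0\}$, which has finite $s$-perimeter in $Q_4$. By \eqref{eq:G}, up to null sets, $G\setminus F\subseteq Q_4\cap(G\setminus\Pi)$. In particular $|G\setminus F|\leq C\ex$. Lemma~\ref{lem:calib}, \eqref{eq:Gmin} and \eqref{eq:f} yield
\[
2\cD_\phi(G,Q_4)-2\cD_\phi(F,Q_4)\leq C(a+\ex^s)\,\ex+C\sigma(\sigma+\ex)\leq C\varrho.
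\]
The pairs inverted for $F$ are exactly the pairs $(x,y)$ inverted for $G$ with $\phi(x)<0$. Also, $\phi(x)=x_n$ in $Q_3$. Therefore
\[
\iint_{Q_3\times Q_3}\chi_G(x)\,\chi_{G^c}(y)\,\chi_{\{x_n>y_n,\ x_n>0\}}\,K(x-y)\,dx\,dy\leq C\varrho.
\]
Passing to complements and reflecting across $\{x_n=0\}$ preserves our assumptions. So the same bound holds with $y_n<0$ in place of $x_n>0$. Since $x_n>y_n$ implies $x_n>0$ or $y_n<0$, the contribution of $Q_3\times Q_3$ to $\cD(G,Q_2)$ is at most $C\varrho$.

The remaining pairs in $(Q_2)_\sharp$ satisfy $|x-y|\geq1$. If $x\in G$, $y\notin G$ and $x_n>y_n$, then both points lie in the slab $\{|z_n|\leq a\}$, and at least one of them lies in $G\Delta\Pi$. Such pairs thus contribute at most $Ca|G\Delta\Pi|\leq C\ex^{1+1/n}$.
\end{proof}

\subsection{Linearized equation for the height}\label{sec:lin}

We define the height of $G$ by
\[
u(x'):=\int_\R(\chi_G-\chi_\Pi)(x',x_n)\,dx_n.
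\]
It vanishes outside $B'_5$, and $\|u\|_{L^1}\leq C\ex$. We also set $f_0:=f(\cdot,0)$ and
\[
L\varphi(x'):=\mbox{p.v.}\int_{\R^{n-1}}\big(\varphi(x')-\varphi(y')\big)K(x'-y',0)\,dy'.
\]
The operator $L$ is a positive multiple of $(-\Delta)^{\frac{1+s}2}$ in $\R^{n-1}$.

\begin{prop}\label{prop:lin}
If $\epsilon_2$ is small enough, then for every $\varphi\in\cont^\infty_c(B'_2)$
\[
\left|2\int_{\R^{n-1}}u\,L\varphi\,dx'+\int_{B_2'}f_0\,\varphi\,dx'\right|\leq C\varrho\,\|\varphi\|_{\cont^1}.
\]
\end{prop}

\begin{proof}
We may assume that $\|\varphi\|_{\cont^1}\leq1$. Fix $\zeta\in\cont_c^\infty((-2,2))$ with $\zeta=1$ in $[-1,1]$, and set
\[
\xi(x):=\varphi(x')\zeta(x_n),\qquad\Phi_t(x):=x+t\xi(x)e_n.
\]
For $|t|\leq c$, the map $\Phi_t$ is a diffeomorphism, equal to the identity outside a compact subset of $Q_2$. Its Jacobian is $J_t=1+t\partial_n\xi$.
\smallskip

\emph{Step 1: the first variation is small.} Since $|\xi(x)-\xi(y)|\leq C|x-y|$, we have
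\[
K(\Phi_t(x)-\Phi_t(y))\,J_t(x)J_t(y)=K(x-y)+t\,\mathcal{K}(x,y)+O(t^2)K(x-y),
\]
where
\[
\mathcal{K}(x,y):=\partial_{x_n}\big(\xi(x)K(x-y)\big)+\partial_{y_n}\big(\xi(y)K(x-y)\big).
\]
The kernel $\mathcal{K}$ is symmetric, vanishes outside $(Q_2)_\sharp$, and satisfies $|\mathcal{K}(x,y)|\leq CK(x-y)$. By a change of variables and \eqref{eq:G},
\begin{equation}\label{eq:expand}
\cP(\Phi_t(G),Q_4)=\cP(G,Q_4)+t\,\mathcal{V}(G)+O(t^2),
\end{equation}
where
\[
\mathcal{V}(G):=\frac12\iint|\chi_G(x)-\chi_G(y)|\,\mathcal{K}(x,y)\,dx\,dy.
\]

To treat the term with $f$, we write $\chi_G=\chi_\Pi+g$. We have $\Phi_t(\Pi)=\{x_n<t\varphi(x')\}$, and $J_t=1$ where $g\neq0$. So, by \eqref{eq:G} and \eqref{eq:f},
\begin{align*}
\int_{Q_4}(\chi_{\Phi_t(G)}-\chi_G)f\,dx
&=\int_{B'_2}\int_0^{t\varphi(x')}f\,dx_n\,dx'+\int_{Q_4}g\,(f\circ\Phi_t-f)\,dx\\
&=t\int_{B_2'}f_0\,\varphi\,dx'+O(t^2)+O(|t|\ex^2).
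\end{align*}
In addition,
\[
|G\Delta\Phi_t(G)|\leq|G\Delta\Pi|+|\Pi\Delta\Phi_t(\Pi)|+|\Phi_t(\Pi\Delta G)|\leq C(\ex+|t|).
\]
We use \eqref{eq:Gmin} with $F=\Phi_t(G)$ and $t=\pm\tau$, and divide by $\tau$. This gives
\begin{equation}\label{eq:step1}
\left|\mathcal{V}(G)+\int_{B_2'}f_0\,\varphi\,dx'\right|\leq C\tau+C\ex^2+\frac{C\sigma(\sigma+\ex+\tau)}{\tau}\leq C\varrho.
\end{equation}

\emph{Step 2: the first variation is almost linear.} Expansion \eqref{eq:expand} also holds for $\Pi$, which is a minimizer. Hence $\mathcal{V}(\Pi)=0$. We apply \eqref{eq:point} to $G$ and to $\Pi$, with $\phi(x)=x_n$. Since $b_\Pi=0$, we find
\begin{equation}\label{eq:step2}
\mathcal{V}(G)=\mathcal{V}(G)-\mathcal{V}(\Pi)=\mathcal{I}+\iint b_G\,\mathcal{K}\,dx\,dy,
\end{equation}
where
\[
\mathcal{I}:=\frac12\iint\sgn(y_n-x_n)\big(g(x)-g(y)\big)\mathcal{K}(x,y)\,dx\,dy.
\]
The last term in \eqref{eq:step2} is at most $C\cD(G,Q_2)\leq C\varrho$ in absolute value, by Proposition~\ref{prop:cacc}.

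The integral $\mathcal{I}$ converges absolutely, because $G$ and $\Pi$ have finite $s$-perimeter in $Q_2$. By the symmetry of $\mathcal{K}$,
\[
\mathcal{I}=\lim_{\delta\to0}\int_{\R^n}g(x)\int_{\{|x'-y'|>\delta\}}\sgn(y_n-x_n)\,\mathcal{K}(x,y)\,dy\,dx.
\]
For $y'\neq x'$ the integral in $y_n$ can be computed. The term containing $\partial_n\xi(x)$ is odd in $y_n-x_n$ and gives zero. The other terms add up to $\partial_{y_n}\big[(\xi(y)-\xi(x))K(x-y)\big]$. Therefore
\[
\int_\R\sgn(y_n-x_n)\,\mathcal{K}(x,y)\,dy_n=2\zeta(x_n)\big(\varphi(x')-\varphi(y')\big)K(x'-y',0).
\]
Now $\zeta(x_n)=1$ where $g\neq0$, and the truncated integrals defining $L\varphi$ converge uniformly. We conclude that $\mathcal{I}=2\int u\,L\varphi\,dx'$. The claim follows from \eqref{eq:step1} and \eqref{eq:step2}.
\end{proof}

\subsection{Approximation by a smooth graph}\label{sec:harm}

We need two auxiliary results, which are proved in Appendices~\ref{app:1d} and~\ref{app:par}.

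\begin{lemma}\label{lem:1d}
Let $S\subseteq\R$ with $S\Delta(-\infty,0)\subseteq[-1,1]$. Set
\[
\bar u:=\int_\R(\chi_S-\chi_{(-\infty,0)})\,dq\qquad\mbox{and}\qquad N_S(t):=|\{q\notin S\mbox{ s.t. }q+t\in S\}|.
\]
Then
\[
|S\Delta(-\infty,\bar u)|\leq512\,(1-s)\int_0^{+\infty}\frac{N_S(t)}{t^{1+s}}\,dt.
\]
\end{lemma}

\begin{lemma}\label{lem:par}
There are even functions $Y\in W^{1,1}(\R^{n-1})$ and $R\in\cont^2(\R^{n-1})$ such that $Y$ is supported in $B'_{1/2}$, $\int Y=0$, $\|Y\|_{W^{1,1}}+\|R\|_{\cont^2}\leq C$, and
\[
L(Y*q)=q-R*q\qquad\mbox{for all }q\in\cont^\infty_c(\R^{n-1}).
\]
\end{lemma}

\begin{prop}\label{prop:harm}
There exists $w\in\cont^2(B'_1)$ such that
\[
\|w\|_{\cont^2(B'_1)}\leq C\ex\qquad\mbox{and}\qquad\big|(E\Delta\{x_n<w(x')\})\cap Q_1\big|\leq C\varrho.
\]
\end{prop}

\begin{proof}
Let $w:=R*u-\frac12Y*f_0$ in $B'_1$. We have $\|R*u\|_{\cont^2}\leq C\ex$. Since $\int Y=0$, we also have $|Y*f_0|\leq C\|\nabla f_0\|_{L^\infty}$. The first and second derivatives of $Y*f_0$ are $Y*\partial_if_0$ and $\partial_jY*\partial_if_0$. So \eqref{eq:f} gives $\|w\|_{\cont^2(B'_1)}\leq C\ex$.

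Let $q\in\cont_c^\infty(B'_1)$ with $|q|\leq1$. Then $\varphi:=Y*q\in\cont_c^\infty(B'_2)$ and $\|\varphi\|_{\cont^1}\leq C$. Proposition~\ref{prop:lin} for this test function reads $|\int q\,(u-w)|\leq C\varrho$. Hence
\begin{equation}\label{eq:uw}
\|u-w\|_{L^1(B'_1)}\leq C\varrho.
\end{equation}

It remains to compare $G$ with the subgraph of $u$. For $t>0$, let
\[
A_t:=\{y\in B'_1\times\R\mbox{ s.t. }y\notin G,\ y+te_n\in G\}.
\]
If $y\in A_t$, then $y$ and $y+te_n$ lie in $\{|x_n|\leq a\}$, and so $t\leq1/2$. Take $z\in B_{t/4}(y+\frac t2e_n)$. If $z\in G$, the pair $(z,y)$ is inverted. If $z\notin G$, the pair $(y+te_n,z)$ is inverted. In both cases the two points lie in $Q_2$, at distance less than $t$. Consequently,
\[
|B_{t/4}|\,|A_t|\leq2\iint_{Q_2\times Q_2}\chi_G(x)\,\chi_{G^c}(y)\,\chi_{\{x_n>y_n,\ |x-y|<t\}}\,dx\,dy.
\]
We multiply by $(1-s)t^{-n-1-s}$ and integrate in $t$. Applying Lemma~\ref{lem:1d} to the vertical slices of $G$, we get
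\[
\big|(G\Delta\{x_n<u(x')\})\cap Q_1\big|\leq C(1-s)\int_0^{+\infty}\frac{|A_t|}{t^{1+s}}\,dt\leq C\cD(G,Q_2)\leq C\varrho.
\]
Since $G=E$ in $Q_1$, this and \eqref{eq:uw} complete the proof.
\end{proof}

\subsection{Proof of the flatness improvement (Theorem~\ref{th:decay})}

Let $\ell(x'):=w(0)+\nabla w(0)\cdot x'$ and $\Pi':=\{x_n<\ell(x')\}$. For $\theta\in(0,1/4)$, we split the integral defining $\ex(x_0,\theta,\Pi')$ into two parts.

We have $|y-x_0|\geq|y'|$, and $|w-\ell|\leq C\ex|y'|^2$ in $B_1'$. By Proposition~\ref{prop:harm}, the part over $Q_1$ is at most
\[
C\theta^{-n}\varrho+C\theta\,\ex\int_{B'_1}\frac{|y'|^2\,dy'}{(\theta+|y'|)^{n+1}}\leq C\theta^{-n}\varrho+C\theta|\log\theta|\,\ex.
\]
Outside $Q_1$ we have $|y-x_0|\geq c(1+|y|)$. Since $|\ell(y')|\leq C\ex(1+|y'|)$, the part over $Q_1^c$ is at most
\[
C\theta\int_{E\Delta\Pi}\frac{dy}{(1+|y|)^{n+1}}+C\theta\int_{\R^{n-1}}\frac{|\ell(y')|\,dy'}{(1+|y'|)^{n+1}}\leq C\theta\,\ex.
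\]
Also, $\tau\leq\delta\ex+(1+\delta^{-1})\sigma$ for every $\delta>0$. Altogether,
\[
\ex(x_0,\theta,\Pi')\leq C\Big(\theta|\log\theta|+\theta^{-n}(\epsilon_2^\kappa+\delta)\Big)\ex+C\theta^{-n}(1+\delta^{-1})\sigma,
\]
with $C$ depending only on $n$ and $s_0$. We first choose $\theta$ so that $C\theta|\log\theta|\leq\theta^\beta/2$. We then choose $\delta$ and $\epsilon_2$ so that $C\theta^{-n}(\epsilon_2^\kappa+\delta)\leq\theta^\beta/2$. \qed

\section{H\"older regularity for almost minimal sets}\label{sec:holder}

\subsection{Proof of Theorem~\ref{th:dini}}

We first record an elementary fact. If $\Pi$ and $\widetilde\Pi$ are half-spaces with outer unit normals $\nu$ and $\tilde\nu$, and $\dist(x,\partial\Pi)\leq r/2$, then
\begin{equation}\label{eq:normals}
|\nu-\tilde\nu|\leq Cr^{-n}\,|(\Pi\Delta\widetilde\Pi)\cap B_r(x)|.
\end{equation}
To check it, let $x=0$ and $r=1$, and fix a non-negative $\chi\in\cont_c^\infty(B_1)$ with $\chi=1$ in $B_{3/4}$. Then $\int_\Pi\nabla\chi=\lambda\nu$ and $\int_{\widetilde\Pi}\nabla\chi=\tilde\lambda\tilde\nu$, with $\lambda\geq c$ and $\tilde\lambda\geq0$. Thus $\lambda|\nu-\tilde\nu|\leq2|\lambda\nu-\tilde\lambda\tilde\nu|$, which gives \eqref{eq:normals}.
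\smallskip

\emph{Step 1: iteration.} Let $\theta$ be as in Theorem~\ref{th:decay}, and let $\epsilon\in(0,1/4)$ be small, depending only on $n$, $s_0$ and $\beta$. By \eqref{eq:dini}, we can choose $r_*\in(0,\epsilon]$ with $\int_0^{r_*}\sigma(t)\,dt/t\leq\epsilon$. We set
\[
r_k:=\frac{\theta^{k+1}r_*}{10},\qquad\eta_0:=\epsilon r_0^n,\qquad\Pi_0:=\{x_n<0\}.
\]
Then $\sigma(10r_0)\leq C\epsilon$. Moreover, for every $x\in B_{3/4}$,
\[
\ex(x,r_0,\Pi_0)\leq r_0^{-n}\eta_0+Cr_0\leq C\epsilon.
\]
In particular, by Corollary~\ref{cor:height},
\begin{equation}\label{eq:slab}
E=\Pi_0\quad\mbox{a.e.\ in }B_{3/4}\cap\{|x_n|>r_0/4\}.
\end{equation}

Let $x\in\partial E\cap B_{3/4}$. Applying Theorem~\ref{th:decay} repeatedly, we find half-spaces $\Pi_k=\Pi_k(x)$ such that the quantities $\ex_k:=\ex(x,r_k,\Pi_k)$ satisfy
\[
\ex_{k+1}\leq\theta^\beta\ex_k+C\sigma(10r_k).
\]
This inequality keeps $\ex_k$ below a fixed multiple of $\epsilon$, so the theorem does apply at each step. Summing,
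\[
S_m:=\sum_{k\geq m}\ex_k\leq C\theta^{m\beta}\ex_0+C\sum_{j\geq0}\min\{1,\theta^{(m-j)\beta}\}\,\sigma(10r_j).
\]
We compare the $j$-th term with an integral over $(10r_j,10r_j/\theta)$ and obtain
\[
S_m\leq C\epsilon\Big(\frac{r_m}{r_0}\Big)^\beta+C\int_0^{r_*}\min\Big\{1,\Big(\frac{r_m}t\Big)^\beta\Big\}\frac{\sigma(t)}t\,dt.
\]
Hence
\begin{equation}\label{eq:S}
S_0\leq C\epsilon\qquad\mbox{and}\qquad S_m\leq C_*\hat\sigma(r_m).
\end{equation}
Here and below $C_*$ may also depend on $r_0$.
\smallskip

\emph{Step 2: the normal.} Let $\nu_k(x)$ be the outer normal of $\Pi_k(x)$. By Corollary~\ref{cor:height}, $\dist(x,\partial\Pi_k)\leq r_k/4$. So \eqref{eq:normals} gives $|\nu_{k+1}(x)-\nu_k(x)|\leq C(\ex_k+\ex_{k+1})$. It follows that $\nu_k(x)$ converges to a unit vector $\nu(x)$, with
\[
|\nu(x)-\nu_k(x)|\leq CS_k\qquad\mbox{and}\qquad|\nu(x)-e_n|\leq C\epsilon.
\]

Now let $y\in\partial E\cap B_{3/4}$ with $r_{k+1}<|x-y|\leq r_k$. Both $x$ and $y$ are within distance $C_1\ex_k^{1/n}r_k$ of $\partial\Pi_k(x)$. Therefore
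\begin{equation}\label{eq:tangent}
|(y-x)\cdot\nu(x)|\leq C\big(\ex_k^{1/n}+S_k\big)|y-x|.
\end{equation}
Since $B_{r_k}(x)\subseteq B_{2r_k}(y)$, inequality \eqref{eq:normals} also gives
\[
|\nu_k(x)-\nu_k(y)|\leq C\big(\ex(x,r_k,\Pi_k(x))+\ex(y,r_k,\Pi_k(y))\big).
\]
The function $\hat\sigma$ is non-decreasing, and $\hat\sigma(\lambda r)\leq\lambda^\beta\hat\sigma(r)$ for $\lambda\geq1$. We deduce from \eqref{eq:S} that
\begin{equation}\label{eq:modulus}
|\nu(x)-\nu(y)|\leq C_*\hat\sigma(|x-y|).
\end{equation}
This remains true when $|x-y|>r_0$, because $\hat\sigma(r_0)\geq r_0^\beta$.
\smallskip

\emph{Step 3: the graph.} If $\epsilon$ is small, all points $x,y\in\partial E\cap B_{3/4}$ satisfy $|x_n-y_n|\leq|x-y|/2$. This follows from \eqref{eq:tangent} when $|x-y|\leq r_0$, and from \eqref{eq:slab} otherwise.

The complement of $\partial E$ is the union of two disjoint open sets, in which $E$ has full and zero measure respectively. So, by \eqref{eq:slab}, each segment $\{x'\}\times[-1/4,1/4]$ with $x'\in B'_{1/2}$ meets $\partial E$. Hence $\partial E\cap B_{3/4}\cap\{|x'|<1/2\}$ is the graph of a function $u$, with $|u|\leq r_0/4$ and Lipschitz constant at most $1/\sqrt3$. By connectedness and \eqref{eq:slab}, $E$ coincides there a.e.\ with the subgraph of $u$.

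By \eqref{eq:tangent}, $u$ is differentiable at every point, with $\nabla u=-\nu'/\nu_n$. The estimate for $\nabla u$ follows from \eqref{eq:modulus}. Finally, $\hat\sigma(r)\to0$ as $r\to0$ by dominated convergence, so $u\in\cont^1$. \qed

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:massari}}

We may assume that $\Lambda>0$. A $(\Lambda,\gamma)$-almost minimal set is $\sigma$-minimal with $\sigma(r)=\sqrt{(1-s)\Lambda}\,r^{\gamma/2}$.

Next, let $E$ minimize $\mathcal{J}_{s,H}$, and let $E\Delta F\subseteq\tB_r\Subset B_1$. We set $V:=r^{-n}|E\Delta F|$ and
\[
\sigma(r):=\big((1-s)\Lambda\big)^{\frac{1}{1+1/p}}r^{\alpha_p},\qquad\mbox{so that}\qquad\sigma(r)^{1+\frac1p}=(1-s)\Lambda r^{s-\frac np}.
\]
By H\"older's inequality,
\[
\cP(E,\tB_r)-\cP(F,\tB_r)\leq(1-s)\Lambda|E\Delta F|^{1-\frac1p}=r^{n-s}\sigma(r)^{1+\frac1p}V^{1-\frac1p}\leq r^{n-s}\sigma(r)\big(\sigma(r)+V\big).
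\]
So $E$ is $\sigma$-minimal in this case too.

In both cases $\sigma(r)=Ar^\alpha$ with $\alpha\in(0,1)$. Choosing $\beta\in(\alpha,1)$, we have $\hat\sigma(r)\leq Cr^\alpha$ for $r\leq1$, with $C$ depending on $A$, $\alpha$ and $\beta$.

By \eqref{eq:flat}, each of the two caps $B_1\cap\{\pm x_n>\eta_0\}$ lies, up to a null set, in $E$ or in $E^c$. If both lie in the same set, then $E$ or $E^c$ has measure at most $C\eta_0$ in $B_1$. For $\eta_0$ small, Proposition~\ref{prop:UDE} then gives $\partial E\cap B_{1/2}=\varnothing$. Otherwise, up to replacing $E$ by $E^c$, we have $|(E\Delta\{x_n<0\})\cap B_1|\leq C\eta_0$, and Theorem~\ref{th:dini} applies. \qed

\begin{rem}
The same proof shows that the sets considered in \cite{DVV26}, for which the remainder is $\Lambda|E\Delta F|$, are $\cont^{1,s}$ near their flat points.
\end{rem}

\section{Hausdorff dimension of the singular set (Theorem~\ref{th:sing})}\label{sec:sing}

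The argument is the standard blow-up reduction to minimizers (compare \cite[Chapter 11]{Giu84} and \cite{AP99}). Let $F$ minimize the $s$-perimeter in every ball of $\R^n$. We use two known results.
\begin{itemize}
\item By \cite{SV13}, $\Sigma_F=\varnothing$ if $n=2$, and $\haus{d}(\Sigma_F)=0$ for all $d>n-3$ if $n\geq3$.
\item By \cite{CV13}, if $s$ is close enough to $1$, then $\Sigma_F=\varnothing$ if $n\leq7$, and $\haus{d}(\Sigma_F)=0$ for all $d>n-8$ if $n\geq8$.
\end{itemize}
It is therefore enough to prove the following claim: if $d\geq0$ and $\haus{d}(\Sigma_F)=0$ for all such $F$, then $\haus{d}(\Sigma_E)=0$.

Suppose that $\haus{d}(\Sigma_E)>0$. By the density theorem for the Hausdorff content $\haus{d}_\infty$ (see \cite[Chapter 11]{Giu84}), there are $x\in\Sigma_E$, $\delta>0$ and $r_k\to0$ such that the sets $E_k:=(E-x)/r_k$ satisfy
\begin{equation}\label{eq:content}
\haus{d}_\infty(\Sigma_{E_k}\cap\overline{B}_1)\geq\delta.
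\end{equation}
The set $E_k$ is $\sigma(r_k\,\cdot)$-minimal, and $\sigma(0^+)=0$ by \eqref{eq:dini}. By \eqref{eq:energy} and the compact embedding of $W^{s,1}$ in $L^1$ on balls, a subsequence converges in $L^1_{\rm loc}$ to a set $F$.

This set is a minimizer. Indeed, let $F'\Delta F\subseteq B_\rho$, and set $F_k:=(F'\cap B_\rho)\cup(E_k\setminus B_\rho)$. By dominated convergence, $\mathcal{L}(B_\rho,(E_k\Delta F)\setminus B_\rho)\to0$. Hence, by Fatou's lemma and \eqref{eq:sigma},
\[
\cP(F,B_\rho)\leq\liminf_{k\to+\infty}\cP(E_k,B_\rho)\leq\lim_{k\to+\infty}\cP(F_k,B_\rho)=\cP(F',B_\rho).
\]

Thus there is an open set $U\supseteq\Sigma_F\cap\overline{B}_1$ with $\haus{d}_\infty(U)<\delta$. By \eqref{eq:content}, there are points $y_k\in(\Sigma_{E_k}\cap\overline{B}_1)\setminus U$. Along a subsequence, $y_k\to y\notin\Sigma_F$. Proposition~\ref{prop:UDE} shows that $y\in\partial F$.

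Since $\partial F$ is $\cont^1$ near $y$, there are $\rho\in(0,1)$ and a half-space $\Pi$ with $y\in\partial\Pi$ such that $|(F\Delta\Pi)\cap B_\rho(y)|<\eta_0\rho^n$, with $\eta_0$ as in Theorem~\ref{th:dini}. The same holds for $E_k$ when $k$ is large. As $(E_k-y)/\rho$ is $\sigma$-minimal in $B_1$, Theorem~\ref{th:dini} gives $\Sigma_{E_k}\cap B_{\rho/2}(y)=\varnothing$. This contradicts the choice of $y_k$. \qed

\section{Optimality (Theorems~\ref{th:converse} and~\ref{th:sharp})}\label{sec:sharp}

In this section $s$ is fixed and constants may depend on it. We write $E_u:=\{x_n<u(x')\}$ and $\delta^2_hu(x'):=u(x'+h)+u(x'-h)-2u(x')$. The proofs rely on two partial results.

\begin{lemma}\label{lem:coerc}
Let $u,v:\R^{n-1}\to\R$ be Lipschitz with constant $L_0$, let $w:=u-v$, and let $r,\lambda>0$. Assume that, for all $x'$,
\begin{equation}\label{eq:hyp}
|w(x')|\leq\lambda r,\qquad\cM v(x')\leq\lambda r^{-s},\qquad\int_{\R^{n-1}}\frac{|w(x')-w(y')|^2}{|x'-y'|^{n+s}}\,dy'\leq\lambda^2r^{1-s}.
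\end{equation}
Then, for every ball $\tB_r$ and every $F$ with $E_u\Delta F\subseteq\tB_r$,
\[
\cP(E_u,\tB_r)+\lambda r^{-s}|E_u\Delta F|\leq\cP(F,\tB_r)+C\lambda^2r^{n-s},
\]
where $C$ depends only on $n$, $s$ and $L_0$.
\end{lemma}

\begin{proof}
Let $A\geq2$ be a constant to be chosen. Since $u$ is Lipschitz, $\cP(E_u,\tB_r)\leq Cr^{n-s}$. This proves the claim when $A\lambda>1$. We thus assume that $A\lambda\leq1$ and that $\cP(F,\tB_r)$ is finite. We use the foliation $v_t:=v+t$, so that $\phi(x)=x_n-v(x')$.

A pair is inverted for $E_u$ exactly when $w(y')\leq\phi(y)<\phi(x)<w(x')$. For given $x'$ and $y'$, the corresponding set of $(x_n,y_n)$ has area at most $|w(x')-w(y')|^2$. By \eqref{eq:hyp}, $\cD_\phi(E_u,\tB_r)\leq C\lambda^2r^{n-s}$.

Let $Z:=(E_u\Delta F)\cap\{|\phi|>A\lambda r\}$, so that $|E_u\Delta F|\leq|Z|+CA\lambda r^n$. Take $x\in Z$ with $\phi(x)>A\lambda r$. Then $x\notin E_u$, hence $x\in F$. Consider the points $y$ with
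\[
2r<|y'-x'|<3r\qquad\mbox{and}\qquad\phi(x)-\tfrac12A\lambda r<\phi(y)<\phi(x).
\]
They lie outside $\tB_r$ and outside $E_u$, hence outside $F$. They satisfy $|x-y|\leq Cr$, and they form a set of measure at least $cA\lambda r^n$. The case $\phi(x)<-A\lambda r$ is symmetric. We conclude that $\cD_\phi(F,\tB_r)\geq cA\lambda r^{-s}|Z|$, with $c$ independent of $A$.

By Lemma~\ref{lem:calib},
\begin{align*}
&\cP(E_u,\tB_r)-\cP(F,\tB_r)+\lambda r^{-s}|E_u\Delta F|\\
&\qquad\leq C\lambda^2r^{n-s}-2cA\lambda r^{-s}|Z|+2\lambda r^{-s}\big(|Z|+CA\lambda r^n\big).
\end{align*}
It suffices to take $A\geq1/c$.
\end{proof}

\begin{lemma}\label{lem:zyg}
Let $\sigma$ be non-decreasing, with $t^{-b}\sigma(t)$ non-increasing for some $b\in(0,s)$. Let $u$ be Lipschitz, with $|\delta^2_hu|\leq|h|\,\sigma(|h|)$ for all $h$. Then, for each $r>0$, there is a function $v$, with Lipschitz constant at most that of $u$, such that \eqref{eq:hyp} holds with $\lambda=C\sigma(r)$. Here $C$ depends only on $n$, $s$ and $b$.
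\end{lemma}

\begin{proof}
Let $v:=u*\rho_r$, where $\rho_r$ is a standard even mollifier supported in $B'_r$. Since $D^2\rho_r$ is even and has zero integral,
\[
v-u=\frac12\int\rho_r(h)\,\delta^2_hu\,dh\qquad\mbox{and}\qquad D^2v=\frac12\int D^2\rho_r(h)\,\delta^2_hu\,dh.
\]
Thus $|w|\leq r\sigma(r)$ and $|D^2v|\leq C\sigma(r)/r$. We also have $|\delta^2_hv|\leq|h|\sigma(|h|)$. Therefore
\[
\cM v\leq\frac{C\sigma(r)}{r}\int_0^r\frac{dt}{t^s}+C\int_r^{+\infty}\frac{\sigma(t)}{t^{1+s}}\,dt\leq C\sigma(r)r^{-s}.
\]

Let $D(t):=t^{-1}\sup_{|h|=t}\|w(\cdot+h)-w\|_{L^\infty}$. Then $D(t)\leq2r\sigma(r)/t$. The identity
\[
2\big(w(x'+h)-w(x')\big)=w(x'+2h)-w(x')-\delta_h^2w(x'+h)
\]
gives $D(t)\leq D(2t)+\sigma(t)$. Iterating, $D(t)\leq C\sigma(r)(1+\log(r/t))$ for $t\leq r$. So the integral in \eqref{eq:hyp} is at most
\[
C\int_0^{+\infty}D(t)^2\,t^{-s}\,dt\leq C\sigma(r)^2r^{1-s}.\qedhere
\]
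\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Using a cutoff, we find a compactly supported $u\in\cont^{1,\gamma/2}(\R^{n-1})$ and $\rho\in(0,1)$ with $E=E_u$ in $B_{2\rho}(x_0)$. In the rest of this proof, constants may depend on $u$ and $\rho$. Let $\tB_r\Subset B_\rho(x_0)$.

By Lemma~\ref{lem:zyg}, condition \eqref{eq:hyp} holds with $\lambda=Ar^{\gamma/2}$ for every large $A$. By Lemma~\ref{lem:ext} with $U=B_{2\rho}(x_0)$, replacing $E_u$ by $E$ changes the difference of the perimeters by at most $C|E\Delta F|$. For $A$ large, this is at most $\lambda r^{-s}|E\Delta F|$, since $\gamma/2<s$ and $r<1$. The result follows from Lemma~\ref{lem:coerc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
In each case $\epsilon>0$ is a small parameter, chosen at the end in terms of $\eta$ and of the data.
\smallskip

(i) Let $U(t):=t|t|^{\gamma/2}\chi(t)$, where $\chi\in\cont_c^\infty(\R)$ is even and equals $1$ near $0$. Let $u(x'):=\epsilon U(x_1)$. Then $\partial E_u$ is not $\cont^{1,\alpha}$ near $0$ for any $\alpha>\gamma/2$. It suffices to check \eqref{eq:hyp} with $\lambda=C\epsilon r^{\gamma/2}$, and to apply Lemma~\ref{lem:coerc}. For $\gamma<2s$ this follows from Lemma~\ref{lem:zyg}.

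For $\gamma=2s$ we take $v=u$, and we show that $\cM u\leq C\epsilon$. For $t\neq0$ and $|k|\leq|t|/2$, we have $|\delta^2_kU(t)|\leq Ck^2|t|^{s-1}$. For $|k|>|t|/2$, since $U$ is odd,
\[
|\delta^2_kU(t)|\leq|U(k+t)-U(k-t)|+2|U(t)|\leq C|t|\,|k|^s.
\]
Also $\delta^2_kU(0)=0$. Integrating out the other variables, we obtain
\[
\cM u(x')=C\epsilon\int_\R\frac{|\delta^2_kU(x_1)|}{|k|^{2+s}}\,dk\leq C\epsilon.
\]

(ii) Given a foliation with $M\in L^p(B_1)$, the set $E:=\{\phi<0\}$ has no inverted pairs. If it has finite $s$-perimeter in $B_1$, Lemma~\ref{lem:calib} shows that it minimizes $\mathcal{J}_{s,H}$ with $H:=-H_\phi/(1-s)$. For $p=+\infty$ we take $v_t:=u+t$, with $u$ as in (i) for $\gamma=2s$.

For $p<+\infty$, we choose $\mu$ with $\alpha_p<\mu<\min\{\alpha,s\}$ and set
\[
v_t(x'):=t+\epsilon\,d(x',t)^{1+\mu},\qquad d(x',t):=\big(|x'|^2+|t|^{\frac2{1+\mu}}\big)^{1/2}.
\]
The quantity $d^{1+\mu}$ is the $\ell^{2/(1+\mu)}$-norm of the vector $(|x'|^{1+\mu},t)$. It is thus $1$-Lipschitz in $t$, and we have a foliation for $\epsilon\leq1/2$.

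The function $d(\cdot,t)^{1+\mu}$ is the restriction of $z\mapsto|z|^{1+\mu}$ to a hyperplane of $\R^n$. Hence
\[
|\delta^2_hv_t(x')|\leq C\epsilon\min\big\{|h|^{1+\mu},\,|h|^2d(x',t)^{\mu-1}\big\},
\]
and so $\cM v_t(x')\leq C\epsilon\,d(x',t)^{\mu-s}$, because $\mu<s$.

The set of points $x$ with $d(x',\phi(x))<\rho$ is contained in $B'_\rho\times(-2\rho^{1+\mu},2\rho^{1+\mu})$, which has measure $C\rho^{n+\mu}$. The inequality $\mu>\alpha_p$ is equivalent to $(s-\mu)p<n+\mu$. Summing over dyadic values of $\rho$, we find $\|M\|_{L^p(B_1)}\leq C\epsilon$. The resulting minimizer is $E=\{x_n<\epsilon|x'|^{1+\mu}\}$, whose boundary is not $\cont^{1,\alpha}$ near $0$.
\smallskip

(iii) We may assume that $\sigma$ is constant in $[1,+\infty)$. We set
\[
\Theta(t):=\int_t^1\frac{\sigma(q)}q\,dq,\qquad U(t):=t\sin\Theta(|t|),\qquad u(x'):=\epsilon U(x_1).
\]
The assumptions make $\sigma$ locally Lipschitz, with $0\leq\sigma'(t)\leq\sigma(t)/t$ a.e. Therefore $|U'|\leq C$ and $|U''(t)|\leq C\sigma(|t|)/|t|$ a.e. As $\sigma(t)/t$ is non-increasing, this gives $|\delta^2_kU(t)|\leq C|k|\sigma(|k|)$ when $|k|\leq|t|/2$.

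When $|k|>|t|/2$, the points $t$ and $t\pm k$ lie in $[-3|k|,3|k|]$. For $q$ in this interval,
\[
|U(q)-q\sin\Theta(3|k|)|\leq|q|\,\sigma(3|k|)\log\frac{3|k|}{|q|}\leq C|k|\sigma(|k|).
\]
Since $\delta_k^2$ vanishes on linear functions, we obtain the same bound for $\delta^2_kU(t)$.

By Lemmata~\ref{lem:coerc} and~\ref{lem:zyg}, $E_u$ is minimal up to the remainder $C\epsilon^2\sigma(r)^2r^{n-s}$. This is at most $\sigma(r)^2r^{n-s}$ for $\epsilon$ small. Finally, $\Theta(0^+)=+\infty$, so $u/x_1$ oscillates between $-\epsilon$ and $\epsilon$ as $x_1\to0$. Hence $\partial E_u$ has no tangent hyperplane at $0$.
\end{proof}

\begin{rem}\label{rem:rigid}
Let $E$ be $(\Lambda,\gamma)$-almost minimal in $\Omega$, with $\gamma>2s$. Then the first variation $\mathcal{V}[X]$ of $\cP$ at $E$ vanishes for every $X\in\cont^1_c(\Omega\setminus\Sigma_E,\R^n)$.

Indeed, let $X$ first be supported in a small ball $\tB_r$, with $|\nabla X|\leq1$. The expansion \eqref{eq:expand} holds for the maps $x+tX(x)$, with remainder $O(t^2r^{n-s})$. Taking $t=\pm r^{\gamma/2}$ gives $|\mathcal{V}[X]|\leq Cr^{n-s+\gamma/2}$.

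Now split a general $X$ by a partition of unity at scale $r$. The pieces have gradient $O(1/r)$. Only $O(r^{1-n})$ of them are supported in balls meeting $\partial E$, and the others have zero first variation. Thus $\mathcal{V}[X]=O(r^{\gamma/2-s})$, which tends to zero as $r\to0$.
\end{rem}

\appendix

\section{A one-dimensional inequality (Lemma~\ref{lem:1d})}\label{app:1d}

Let $A:=S\cap(\bar u,+\infty)$ and $B:=(-\infty,\bar u)\setminus S$. By the definition of $\bar u$, these sets have the same measure $m$. They are disjoint subsets of $[-1,1]$, so $m\leq1$. We assume that $m>0$ and set
\[
I(t):=\int_0^tN_S=\big|\{(p,q)\in S\times S^c\mbox{ s.t. }0<p-q<t\}\big|.
\]

We claim that $I(4m)\geq m^2/4$. If $p>\bar u+2m$, then $|S^c\cap(p-2m,p)|\geq m$. So the claim holds if at least half of $A$ lies above $\bar u+2m$. By symmetry, it holds if at least half of $B$ lies below $\bar u-2m$. In the remaining case, half of $A$ and half of $B$ lie within distance $2m$ of $\bar u$, and the claim follows by counting the pairs in $A\times B$.

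Next, $N_S(2t)\leq2N_S(t)$, as one sees by checking whether $q+t\in S$. Thus $I(2t)\leq4I(t)$. With $T:=4m$, we deduce that $I(t)\geq(t/2T)^2I(T)\geq t^2/256$ for all $t\leq T$. By Tonelli's theorem,
\[
(1-s)\int_0^{+\infty}\frac{N_S(t)}{t^{1+s}}\,dt=(1-s^2)\int_0^{+\infty}\frac{I(t)}{t^{2+s}}\,dt\geq\frac{T^{1-s}}{256}\geq\frac m{256}.
\]
Since $|S\Delta(-\infty,\bar u)|=2m$, the proof is complete. \qed

\section{A parametrix for the linearized operator (Lemma~\ref{lem:par})}\label{app:par}

The Fourier symbol of $L$ is $c_s|\xi|^{1+s}$, where
\[
c_s:=(1-s)\int_{\R^{n-1}}\frac{1-\cos h_1}{|h|^{n+s}}\,dh\in[1/C,C].
\]
Let $p_t$ be the heat kernel of $\R^{n-1}$, with $\widehat{p_t}(\xi)=e^{-t|\xi|^2}$, and define
\[
Y_0:=\frac1{c_s\Gamma(\frac{1+s}2)}\int_0^1t^{\frac{s-1}2}\,p_t\,dt.
\]
Since $\|\nabla p_t\|_{L^1}\leq Ct^{-1/2}$, we have $\|Y_0\|_{W^{1,1}}\leq C/s_0$. Moreover, $c_s|\xi|^{1+s}\widehat{Y_0}=1-\widehat{R_0}$, where
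\[
0\leq\widehat{R_0}(\xi):=\frac1{\Gamma(\frac{1+s}2)}\int_{|\xi|^2}^{+\infty}t^{\frac{s-1}2}e^{-t}\,dt\leq Ce^{-|\xi|^2/2}.
\]
Hence $\|R_0\|_{\cont^2}\leq C$.

Fix a non-negative even function $\chi\in\cont_c^\infty(B'_{1/2})$ which equals $1$ near $0$. Let $Y:=\chi Y_0-\lambda\chi$, with $\lambda$ chosen so that $\int Y=0$. Then $|\lambda|\leq C$ and $\|Y\|_{W^{1,1}}\leq C$.

By the Gaussian decay of $p_t$ away from the origin, $Y_1:=Y_0-Y=(1-\chi)Y_0+\lambda\chi$ is a Schwartz function whose seminorms are bounded independently of $s$. In particular $\|LY_1\|_{\cont^2}\leq C$. Finally,
\[
L(Y*q)=L(Y_0*q)-(LY_1)*q=q-(R_0+LY_1)*q,
\]
and we take $R:=R_0+LY_1$. \qed

\end{document}
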